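# Euler-top motion of a vortex in a trapped Bose-Einstein condensate at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a singly quantized vortex in a slightly nonspherical, slowly rotating harmonic trap. Svidzinsky and Fetter found, in the Thomas-Fermi limit and with logarithmic accuracy, that its axis obeys Euler's rigid-body equations. Starting from the three-dimensional Gross-Pitaevskii equation, we prove such a law for every repulsive interaction strength. The logarithm is replaced by an exact, strictly positive coefficient, the quadrupole moment of the vortex state in the spherical trap. For centered states the law holds with a uniform error at all times. For suitably prepared states the entire wave function recurs periodically, up to a phase, for times as long as any prescribed inverse power of the anisotropy. These recurrences survive off-center perturbations, except possibly at a discrete set of interaction strengths. A vortex along the intermediate axis of a nonrotating trap is unstable at every interaction strength. An asymptotic evaluation of the coefficient for a large condensate gives $\ln(0.407R/\xi)$ in place of the earlier estimate $\ln(1.96R/\xi)$.

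## I. Introduction

A vortex in a nonspherical condensate feels a torque, and its axis does not stay fixed. Haljan *et al.* observed this tilting in a nearly spherical trap. They saw revivals of the vortex image and used the effect to reverse the vortex [1]. Precession of a tilted vortex has also been observed in an elongated condensate [2].

The theory of this motion is due to Svidzinsky and Fetter [3,4]. They obtained the local velocity of a vortex line in the Thomas-Fermi (TF) limit, where the core radius $\xi$ is much smaller than the condensate radius $R$. For a slightly nonspherical trap they reduced it to Euler's equations, with a coefficient proportional to $\ln(R/\xi)$, and predicted periodic recurrences and an unstable intermediate axis. Ruban found exact straight-line solutions of the local equation for a Gaussian density [5]. Gyroscopic descriptions based on the balance of angular momentum appear in Refs. [2,6,7]. These treatments either omit the other excitations of the condensate or keep only a few of them.

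Rigorous derivations of vortex motion from the Gross-Pitaevskii (GP) equation mostly concern a vanishing core and a bounded interval of the natural time scale. Examples are point vortices in an inhomogeneous planar condensate [8] and, recently, closed filaments in a uniform three-dimensional one [9]. We know of no proof of the Euler law, for any interaction strength. Nor has it been shown that the recurrences persist. The moving vortex drives infinitely many normal modes, and one of them has negative energy.

In this paper we treat the full GP equation at fixed, arbitrary repulsion. The small parameter $\epsilon$ measures the anisotropy and the rotation of the trap. The vortex axis $\mathbf n$ obeys

$$
\frac{d\mathbf n}{dt}=\mathbf n\times\left(\frac{MQ}{\hbar}\,\hat\omega^2\,\mathbf n+\boldsymbol\Omega_{\rm rot}\right),\qquad \hat\omega^2={\rm diag}(\omega_x^2,\omega_y^2,\omega_z^2). \tag{1}
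$$

Here $M$ is the atomic mass, $\boldsymbol\Omega_{\rm rot}$ is the angular velocity of the trap, and $Q>0$ is the value of $\langle x^2-z^2\rangle$ per particle for a vortex along $z$ in the spherical trap. Theorem 1 bounds the error of Eq. (1) at all times. Theorem 2, our main result, shows that the recurrences last for times $\epsilon^{-p}$ with $p$ arbitrary, whereas one period is of order $\epsilon^{-1}$.

Several ideas come from elsewhere. Comparison with a positive exact mode is Mironescu's method for the untrapped vortex [10]. We also use symplectic slow manifolds [11], symplectic modulation [12], and the iterated projections of quantum adiabatic theory [13]. The use of an adiabatic invariant to stabilize a slow manifold was suggested by MacKay and carried out for a periodic fast flow in Ref. [14]. Here the fast flow has infinitely many frequencies, and we impose no Diophantine condition on them.

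In Sec. II we study the vortex and its normal modes in a spherical trap. Section III derives the equation for the axis, and Sec. IV treats long times. Section V concerns imaginary frequencies. In Sec. VI we evaluate $Q$ in the two limiting regimes.

## II. Normal modes of a vortex in a spherical trap

We use the oscillator units of the spherical trap, with oscillator length $d$. The interaction is absorbed into the norm, $\int|\psi|^2=g=4\pi Na_s/d>0$, where $N$ is the atom number and $a_s$ the scattering length. In the frame of the trap,

$$
i\partial_t\psi=(h+\epsilon P+|\psi|^2)\psi,\qquad h=\tfrac12(-\nabla^2+r^2),\qquad P=\tfrac12\,\mathbf r\cdot A\mathbf r-\boldsymbol\Omega\cdot\mathbf L . \tag{2}
$$

The real symmetric matrix $A$ and the vector $\boldsymbol\Omega$ are fixed, and $\mathbf L=-i\mathbf r\times\nabla$. Thus $\hat\omega^2=1+\epsilon A$ and $\boldsymbol\Omega_{\rm rot}=\epsilon\boldsymbol\Omega$.

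We write $\|w\|$ for the $L^2$ norm and $\|w\|_\Sigma^2=\langle w,hw\rangle$ for the energy norm. Equation (2) is globally well posed in the energy space and conserves norm and energy [15]. It preserves parity under $\mathbf r\to-\mathbf r$, and we call odd states *centered*. Constants $c,C>0$ may depend on $g$, $A$, $\boldsymbol\Omega$ and the order of approximation, but not on $\epsilon$ or $t$.

### A. Stationary vortex

For $\epsilon=0$, a vortex along $z$ has the form $f(\rho,z)e^{i\phi}$ in cylindrical coordinates, with $K_1f=0$, where

$$
K_\ell=\tfrac12\left(-\partial_\rho^2-\rho^{-1}\partial_\rho-\partial_z^2+\ell^2/\rho^2+r^2\right)+f^2-\mu .
$$

The following facts are standard; see, for example, Ref. [16]. For each $\mu>5/2$ there is one positive solution, uniqueness following from strict convexity of the energy in $f^2$. It is even in $z$, and $fe^{i\phi}$ is a Schwartz function. Positivity implies $K_1\ge0$, with kernel spanned by $f$. Hence $K_+=K_1+2f^2$ is invertible, $f$ is analytic in $\mu$, and

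$$
\partial_\mu f=K_+^{-1}f,\qquad dg/d\mu=2\langle f,K_+^{-1}f\rangle>0. \tag{3}
$$

Every $g>0$ occurs exactly once.

As $\eta=\mu-5/2\to0$, one has $f^2=\eta|\chi_1|^2/\int|\chi_1|^4+O(\eta^2)$, where $\chi_1$ is the normalized oscillator state proportional to $(x+iy)e^{-r^2/2}$. For a normalized oscillator state $\chi$ it follows that $\langle\chi,f^2\chi\rangle=\eta I+O(\eta^2)$. Gaussian integration gives the values below.

| Prefactor of $e^{-r^2/2}$ in $\chi$ | $1$ | $z$ | $(x+iy)z$ | $(x+iy)^2$ | $1-\rho^2$ | $2z^2-1$ |
|---|---|---|---|---|---|---|
| $I$ | $1$ | $1/2$ | $1/2$ | $3/4$ | $1/2$ | $3/8$ |

Let $\psi_{\mathbf n}$ denote the vortex rotated so that its axis is $\mathbf n$. The states $e^{i\vartheta}\psi_{\mathbf n}$, with squared norm in a small interval around $g$, form a four-dimensional manifold $\mathcal M$. Let $e(g)$ be their energy, so that $de/dg=\mu$, and define

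$$
\mathcal E_\epsilon(\psi)=\langle\psi,(h+\epsilon P)\psi\rangle+\tfrac12\int|\psi|^4-e(\|\psi\|^2).
$$

The last term changes the evolution only by an overall phase. With it, $\mathcal E_0$ and its gradient vanish on $\mathcal M$.

### B. Bogoliubov spectrum

For $u\in\mathcal M$, put $W=(w,\bar w)$ and $U=(u,\bar u)$. The quadratic part of $\mathcal E_0(u+w)$ is $\frac12\langle W,\mathcal HW\rangle$, where

$$
\mathcal H=\begin{pmatrix}h+2|u|^2-\mu&u^2\\ \bar u^2&h+2|u|^2-\mu\end{pmatrix}-\frac{d\mu}{dg}\,|U\rangle\langle U| . \tag{4}
$$

The normal modes solve $\sigma\mathcal HX=\omega X$ with $\sigma={\rm diag}(1,-1)$. We call $\langle X,\sigma X\rangle$ the *Bogoliubov norm*. The conjugation $\mathcal C(X_1,X_2)=(\bar X_2,\bar X_1)$ reverses the signs of both the frequency and this norm.

Take $u=fe^{i\phi}$ and $X=(ae^{i(1-m)\phi},-be^{-i(1+m)\phi})$. Because $\mathcal C$ exchanges $m$ and $-m$, it suffices to consider $m\ge0$. Apart from the rank-one term, which acts only for $m=0$ and even $z$ parity, $\mathcal H$ becomes

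$$
H_m=\begin{pmatrix}K_{m-1}+f^2&-f^2\\-f^2&K_{m+1}+f^2\end{pmatrix}.
$$

Rotations and the center-of-mass oscillations supply three exact solutions of $(H_m+\nu\sigma)(a,b)=0$. They have $a=\alpha+\beta$ and $b=\alpha-\beta$, as one verifies by differentiating $K_1f=0$.

| Mode | $m$ | $z$ parity | $\nu$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|
| Tilt | 1 | odd | 0 | $zf/\rho$ | $z\partial_\rho f-\rho\partial_zf$ |
| Transverse dipole | 1 | even | 1 | $f/\rho+\rho f$ | $\partial_\rho f$ |
| Axial dipole | 0 | odd | 1 | $zf$ | $\partial_zf$ |

The Bogoliubov norm $4\int\alpha\beta$ is $2g$ for the tilt and $-4g$ for the transverse dipole.

We show that $a$ and $b$ are positive for $z>0$ in all three cases. Their equations can be written as

$$
(K_{m-1}+\nu+2f^2)\,a=2f^2\alpha,\qquad (K_{m+1}-\nu+2f^2)\,b=2f^2\alpha . \tag{5}
$$

Consider any of the six operators on the left, restricted to the stated $z$ parity. Its lowest eigenvalue cannot vanish. If it did, pairing Eq. (5) with its ground state, which is positive for $z>0$, would give zero on the left and a positive number on the right. The sign of that eigenvalue is therefore independent of $\mu$.

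As $\eta\to0$, two of the six eigenvalues tend to 2. The other four equal $(3I-1)\eta+O(\eta^2)$, with $I$ from the first four columns of the table in Sec. II A. All are positive. Each inverse therefore preserves positivity, and $a,b>0$.

The off-diagonal entries of $H_m$ are negative. By the Perron-Frobenius principle, a positive solution is the nondegenerate ground state. Thus in each of the three sectors

$$
H_m+\nu\sigma\ge0,\quad\text{with a one-dimensional kernel.} \tag{6}
$$

**Odd perturbations.** Here $m$ and the $z$ parity are both even or both odd. For $m\ge2$, the inequalities $K_{m-1}\ge K_1\ge0$ and $K_{m+1}>0$, together with the term $\int f^2|a-b|^2$, give $H_m>0$. For $m=1$, Eq. (6) applies. For $m=0$ the quadratic form is

$$
\tfrac12\langle a+b,K_1(a+b)\rangle+\tfrac12\langle a-b,K_+(a-b)\rangle-\frac{d\mu}{dg}\,|\langle f,a-b\rangle|^2 .
$$

By Eq. (3) and the Cauchy-Schwarz inequality it is nonnegative. It vanishes only for $a+b\propto f$ and $a-b\propto\partial_\mu f$. Hence

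$$
\mathcal H\ge0\ \text{on odd functions, and its kernel there is the tangent space of }\mathcal M. \tag{7}
$$

The Bogoliubov norm is nondegenerate on this kernel. Equivalently, the symplectic form $\varpi(w_1,w_2)={\rm Im}\langle w_1,w_2\rangle$ is nondegenerate on $\mathcal M$.

**Even perturbations.** For odd $m\ge3$, $H_m$ dominates $H_1$ and also $H_1$ with $a$ and $b$ exchanged. For even $m$, $H_m$ dominates $H_0$, which is symmetric under that exchange. In both cases Eq. (6) gives $H_m\pm\sigma\ge0$. These modes therefore have $|\omega|\ge1$ and a Bogoliubov norm with the sign of $\omega$.

There remains $m=1$ with even $z$ parity. Every mode other than the transverse dipole satisfies

$$
(\omega+1)\langle X,\sigma X\rangle=\langle X,(H_1+\sigma)X\rangle>0 .
$$

Its frequency is real, and its Bogoliubov norm has the sign of $\omega+1$. The eigenvalue $-1$ is algebraically simple, because the dipole has nonzero Bogoliubov norm.

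The same identity in the other sectors shows that all frequencies are real and that there are no Jordan blocks.

### C. Resonant interaction strengths

Let $\omega_k$ be the frequencies in $(-1,1)$ in the sector with $m=1$ and even $z$ parity. The negative ones are the anomalous modes. We call $g$ *resonant* if $\omega_k+\omega_{k'}=0$ for some $k,k'$, possibly equal. For nonresonant $g$, no even mode has zero frequency, and no frequency is shared by even modes with opposite Bogoliubov norms.

Resonant values are exceptional. At $\eta=0$, the spectrum of $\sigma H_1$ in this sector consists of odd integers, and $\pm1$ are double eigenvalues. One eigenvalue in each pair is a dipole mode and stays exactly at $\pm1$. The first-order shift of the other is therefore the trace of the perturbation on the pair. From the values of $I$, the traces are

$$
\left[(2-1)-(\tfrac32-1)\right]\eta=\tfrac12\eta,\qquad \left[(1-1)+(\tfrac34-1)\right]\eta=-\tfrac14\eta .
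$$

For small $\eta$ the only $\omega_k$ are thus $-1+\eta/2+O(\eta^2)$ and $1-\eta/4+O(\eta^2)$. There is no resonance.

The operator $\sigma H_1$ is analytic in $\mu$, has compact resolvent, and has real eigenvalues. Its eigenvalues therefore form locally analytic branches [17]. If resonant values accumulated at some $\mu>5/2$, two branches would have identically zero sum. Neither could reach the simple eigenvalue $-1$, so both would remain in $(-1,1)$. They would then continue to small $\eta$, which is a contradiction. Hence **every bounded interval contains at most finitely many resonant values of $g$.**

## III. General equation for the vortex axis

Define

$$
Q(g)=\frac1g\int(x^2-z^2)f^2\,d^3r . \tag{8}
$$

We first show that $Q>0$. The function $\beta$ of the tilt mode is $\partial f/\partial\theta$, where $\theta$ is the polar angle. Subtracting the two equations (5) gives

$$
\left(K_1+\frac1{2\rho^2}+2f^2\right)\beta=\frac{\alpha}{\rho^2}>0\qquad(z>0).
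$$

On the axis $\beta=z\partial_\rho f\ge0$, and $\beta=0$ at $z=0$. The negative part of $\beta$ is therefore $O(\rho)$ and is an admissible test function. The operator on the left is positive, so testing shows that this negative part vanishes. Thus $\beta\ge0$ for $z>0$, and $\beta$ is not identically zero. Integration by parts in $\theta$ yields

$$
gQ=2\pi\int_0^\infty r^4dr\int_0^{\pi/2}\cos\theta\,\sin^2\theta\;\partial_\theta(f^2)\,d\theta>0 .
$$

Next, every solution of Eq. (2) satisfies the torque identity

$$
\frac{d}{dt}\langle\psi,\mathbf L\psi\rangle=\epsilon\left[-\int(\mathbf r\times A\mathbf r)|\psi|^2+\langle\psi,\mathbf L\psi\rangle\times\boldsymbol\Omega\right]. \tag{9}
$$

The state $\psi_{\mathbf n}$ has angular momentum $g\mathbf n$. Its second moments are a multiple of $\delta_{ik}$ minus $gQn_in_k$. In this state, Eq. (9) reduces to

$$
\frac{d\mathbf n}{d\tau}=\mathbf n\times(QA\mathbf n+\boldsymbol\Omega),\qquad\tau=\epsilon t, \tag{10}
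$$

which is Eq. (1). It conserves $\frac12Q\,\mathbf n\cdot A\mathbf n+\boldsymbol\Omega\cdot\mathbf n$, and every regular level curve of this function is a periodic orbit. For $\boldsymbol\Omega=0$ the orbits are the elliptic-function solutions of Ref. [3], with a different coefficient.

It remains to show that $\psi$ stays near a vortex. Up to complex doubling, $\mathcal H$ is $h$ plus a bounded operator. Equation (7) therefore implies $\mathcal E_0(\psi)\ge c\,{\rm dist}_\Sigma(\psi,\mathcal M)^2$ for odd $\psi$ near $\mathcal M$.

Suppose the initial distance from a vortex is at most $\delta$. Conservation of $\mathcal E_\epsilon$ gives $\mathcal E_0(\psi(t))\le C(\delta^2+\epsilon)$ as long as $\psi$ is in this neighborhood. By continuity and conservation of the norm, it never leaves. Both sides of Eq. (9) involve only quadratic forms that are bounded in the energy norm. This proves the following.

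**Theorem 1.** *Fix any $g>0$, and let $\epsilon$ and $\delta$ be sufficiently small. Suppose that $\psi(0)$ is centered, that $\|\psi(0)\|^2=g$, and that $\psi(0)$ lies within $\delta$ of some $e^{i\vartheta}\psi_{\mathbf n}$ in the energy norm. Put $\mathbf j=\langle\psi,\mathbf L\psi\rangle/g$. For every real $t$ there are $\vartheta(t)$ and $\mathbf n(t)$ such that*

$$
\|\psi-e^{i\vartheta}\psi_{\mathbf n}\|_\Sigma+|\mathbf j-\mathbf n|+\left|\frac{d\mathbf j}{d\tau}-\mathbf j\times(QA\mathbf j+\boldsymbol\Omega)\right|\le C(\delta+\sqrt\epsilon).
$$

By Gronwall's inequality, the axis follows a solution of Eq. (10) during any fixed number of periods, starting at any time. Theorem 1 does not prevent a slow drift from one orbit to another. The next section addresses that question.

## IV. Periodic motion over long times

Fix an integer $p\ge1$ and a nonconstant periodic orbit $\mathbf n_0(\tau)$ of Eq. (10), with period $T_0$. Put $J=4p$. After a change of overall phase, Eq. (2) reads

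$$
\dot\psi=F(\psi)=-i\left[h+\epsilon P+|\psi|^2-\mu(\|\psi\|^2)\right]\psi .
$$

One has $d\mathcal E_\epsilon(w)=2\varpi(F,w)$. The linearization $\mathcal L=DF$ satisfies $\varpi(w_1,\mathcal Lw_2)=-\varpi(\mathcal Lw_1,w_2)$. In this section, "normal" means orthogonal to the tangent space with respect to $\varpi$.

### A. Deformed vortex states

We seek a deformation of $\mathcal M$ and a tangent vector field on $\mathcal M$,

$$
\Phi(u)=u+\sum_{k=1}^J\epsilon^k\varphi_k(u),\qquad Y=\sum_{k=1}^J\epsilon^kY_k,
$$

such that $D\Phi\cdot Y=F(\Phi)+O(\epsilon^{J+1})$. Each $\varphi_k(u)$ is to be odd and normal. At order $k$ the condition is

$$
Y_k-\mathcal L_0\varphi_k=S_k ,
$$

where $\mathcal L_0$ is the linearization at $u$ for $\epsilon=0$. The source $S_k$ is determined by lower orders, and $S_1=-iPu$.

By Eq. (7) and the Fredholm alternative, $\mathcal L_0$ is invertible on odd normal functions. By elliptic regularity its inverse preserves the Schwartz class. The tangent and normal parts of $S_k$ therefore determine $Y_k$ and $\varphi_k$ uniquely. They are smooth in $u$ and commute with changes of phase.

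Let $\mathcal M_\epsilon=\Phi(\mathcal M)$. At $v\in\mathcal M_\epsilon$, split $F$ into tangent and normal parts:

$$
F(v)=Z(v)+\mathcal R(v),\qquad Z=O(\epsilon),\qquad\mathcal R=O(\epsilon^{J+1}). \tag{11}
$$

These bounds hold in every Schwartz seminorm and for all derivatives in $v$. The flow of $Z$ conserves $\mathcal E_\epsilon$, since $\varpi(F,Z)=0$. It conserves the norm because $iv$ is tangent.

The rotation generators are tangent to $\mathcal M$, so a normal displacement does not change the angular momentum to first order. Hence $Y_1$ and $S_1$ change it at the same rate, which is given by Eq. (9). At fixed norm and modulo phase, $Z/\epsilon$ is therefore the vector field (10) on the sphere, plus $O(\epsilon)$.

The conserved quantity $\mathcal E_\epsilon/\epsilon$ equals $\langle u,Pu\rangle+O(\epsilon)$. The regular level curve $\mathbf n_0$ thus persists. We obtain an orbit $\Psi_\epsilon(t)$ of $Z$ that is periodic up to a phase, with $\|\Psi_\epsilon\|^2=g$ and period $T_\epsilon=T_0/\epsilon+O(1)$.

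### B. Equations for the deviation

By the implicit function theorem, a solution near $\mathcal M_\epsilon$ can be written uniquely as $\psi=v+w$, with $v\in\mathcal M_\epsilon$ and $w$ normal at $v$. Put $\dot v=Z(v)+\zeta$. Then

$$
\dot w=\mathcal L w+\mathcal R+\mathcal G(w)-\zeta , \tag{12}
$$

where $\mathcal G$ collects the nonlinear terms in $w$. For small $\|w\|_\Sigma$, the Sobolev inequality gives $\|\mathcal G\|\le C\|w\|_\Sigma^2$.

Let $e_i(v)$ be a smooth tangent frame. Differentiate $\varpi(e_i,w)=0$ and use $\mathcal Le_i=D(Z+\mathcal R)\cdot e_i$. The result is

$$
\varpi(e_i,\zeta)-\varpi(De_i\cdot\zeta,w)=\varpi([Z,e_i],w)-\varpi(D\mathcal R\cdot e_i,w)+\varpi(e_i,\mathcal G).
$$

The Lie bracket $[Z,e_i]$ is tangent, so the first term on the right vanishes. The $e_i$ are bounded functions, so the last term is $O(\|w\|^2+\|w\|_\Sigma^3)$. Consequently

$$
|\zeta|\le C\left(\epsilon^{J+1}\|w\|+\|w\|^2+\|w\|_\Sigma^3\right). \tag{13}
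$$

Expansion of the energy gives

$$
\mathcal E_\epsilon(\psi)-\mathcal E_\epsilon(v)=2\varpi(\mathcal R,w)+\langle w,(h+\epsilon P)w\rangle+O(\|w\|^2+\|w\|_\Sigma^3).
$$

Here $\mathcal E_\epsilon(\psi)$ is constant, and $d\mathcal E_\epsilon(v)/dt=2\varpi(Z,\zeta)=O(\epsilon|\zeta|)$. For $t\ge0$ it follows that

$$
\|w(t)\|_\Sigma^2\le C\left(\|w(t)\|^2+\|w(0)\|_\Sigma^2+\epsilon^{2J+2}+\epsilon\int_0^t|\zeta|\,dt'\right). \tag{14}
$$

This step does not require positive energy. It reduces the problem to a bound on the $L^2$ norm of $w$.

### C. Adiabatic invariance of the quasiparticle number

For $W=(w,\bar w)$, the linear part of Eq. (12) is $i\dot W=\mathcal A(v)W$, where

$$
\mathcal A=D_\epsilon+B(v),\qquad D_\epsilon={\rm diag}(h+\epsilon P,\,-h-\epsilon\bar P).
$$

The operator $D_\epsilon$ is self-adjoint, is independent of $v$, and has no spectrum in $[-1,1]$. The operator $B$ is bounded, as are all its derivatives in $v$. The product $\sigma\mathcal A$ is self-adjoint. Since $v$ is odd, $\mathcal A$ preserves parity, and we treat the two parities separately.

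Choose $\gamma\in(0,1)$ that is not a frequency at $\epsilon=0$. For small $\epsilon$, the resolvent $(\mathcal A-\gamma-iy)^{-1}$ is uniformly $O((1+|y|)^{-1})$. For large $|y|$ this holds because $B$ is bounded. For bounded $y$ it holds because $P$ is bounded relative to $h$. The integrand in

$$
\Pi[\mathcal A]={\rm diag}(1,0)+\frac1{2\pi}\int_{-\infty}^{\infty}\left[(\mathcal A-\gamma-iy)^{-1}-(D_\epsilon-\gamma-iy)^{-1}\right]dy \tag{15}
$$

is therefore $O((1+y^2)^{-1})$ in norm.

This operator equals 1 on root vectors with ${\rm Re}\,\omega>\gamma$ and 0 on the others. Keldysh's theorem states that a bounded perturbation of a self-adjoint operator whose inverse lies in a Schatten class has a complete set of root vectors [18]. It applies here, so $\Pi$ is a projection commuting with $\mathcal A$.

Equation (15) also shows that $\sigma\Pi$ is self-adjoint and that $\Pi$ is smooth in $v$ and norm continuous in $\epsilon$. Further, $\Pi$ and its $v$ derivatives depend in a Lipschitz manner on $B$ and its $v$ derivatives. All of this remains true after subtracting from $\mathcal A$ a small bounded $\Gamma(v)$ with $\sigma\Gamma$ self-adjoint.

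Let $\partial$ denote differentiation along $Z$, which gains a factor $\epsilon$. Starting with $\Gamma_{-1}=0$, define

$$
\Pi_k=\Pi[\mathcal A-\Gamma_{k-1}],\qquad\Gamma_k=i[\partial\Pi_k,\Pi_k].
$$

Each $\sigma\Gamma_k$ is self-adjoint. By the Lipschitz property and induction, $\Gamma_k-\Gamma_{k-1}=O(\epsilon^{k+1})$, together with all its derivatives. Every projection satisfies $[[\partial\Pi,\Pi],\Pi]=\partial\Pi$. Therefore

$$
i\,\partial\Pi_J-[\mathcal A,\Pi_J]=[\Gamma_J-\Gamma_{J-1},\Pi_J]=O(\epsilon^{J+1}).
$$

In particular $[D_\epsilon,\Pi_J]$ is bounded, so the following differentiation is valid for finite-energy solutions. Equations (12) and (13) give

$$
\left|\frac d{dt}\langle W,\sigma\Pi_JW\rangle\right|\le C(\epsilon^{J+1}+|\zeta|)\|w\|^2+C\|w\|\left(\epsilon^{J+1}+\|w\|_\Sigma^2\right). \tag{16}
$$

We now combine these quantities into a positive one. First set $\epsilon=0$. In each parity choose $\gamma_1<\dots<\gamma_s$ in $(0,1)$, with $\gamma_1$ below all positive frequencies. We require the modes in each interval $(\gamma_1,\gamma_2),\dots,(\gamma_s,\infty)$ to have Bogoliubov norms of one sign.

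For odd functions, Eq. (7) shows that $s=1$ suffices. For even functions, Sec. II shows that such a choice exists when $g$ is nonresonant. If $\psi$ is centered, then $w$ is odd and the even functions are not needed. The same choice works throughout $\mathcal M$ if its range of norms is small enough.

Let $E_i$ be the projection for the $i$th interval and parity, and let $s_i$ be the sign of its Bogoliubov norms. Each $E_i$ is a projection (15) or a difference of two. The form $s_i\langle\cdot,\sigma\,\cdot\rangle$ is nonnegative on the range of $E_i$. For $X$ in that range, the Cauchy-Schwarz inequality for this form gives

$$
\|X\|^2=\langle E_i\sigma X,\sigma X\rangle\le\|E_i\|\,\|X\|\,|\langle X,\sigma X\rangle|^{1/2}.
$$

A normal $w$ has no component along the zero modes. Since $\mathcal CW=W$, we have $W=\sum_i(E_iW+\mathcal CE_iW)$. The total quasiparticle number therefore obeys

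$$
c\|w\|^2\le\mathcal N\equiv\sum_is_i\langle W,\sigma E_iW\rangle\le C\|w\|^2 . \tag{17}
$$

For $\epsilon>0$, define $\mathcal N$ by the same formula, using the projections $\Pi_J$. By continuity, Eq. (17) remains valid for small $\epsilon$. The derivative of $\mathcal N$ obeys the bound (16).

### D. Persistence of the recurrences

Put $\delta=\epsilon^{3p}$ and $T=\epsilon^{-p}$, and suppose that $\|\psi(0)-\Psi_\epsilon(0)\|_\Sigma\le\delta$. Then $\|w(0)\|_\Sigma\le C\delta$. Consider the maximal subinterval of $[0,T]$, starting at zero, on which

$$
\|w\|\le C_1\delta,\qquad\|w\|_\Sigma^2\le\delta^2T . \tag{18}
$$

Below, $C'$ may depend on $C_1$. Equation (13) gives $|\zeta|\le C'\delta^2$. Equation (14) then gives

$$
\|w\|_\Sigma^2\le C'\delta^2(1+\epsilon T)=o(\delta^2T).
$$

Integration of Eq. (16), with $J=4p$, gives

$$
|\mathcal N(t)-\mathcal N(0)|\le C'T\left(\delta\epsilon^{J+1}+\delta^3T\right)=C'\delta^2(\epsilon+\epsilon^p).
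$$

Choose $C_1$ large and then $\epsilon$ small. By Eq. (17), both inequalities in Eq. (18) are then strict. They therefore hold up to time $T$, and $\|w\|_\Sigma\le\epsilon^{5p/2}$.

Finally we compare $v(t)$ with $\Psi_\epsilon(t)$. Near the orbit and modulo phase, use as coordinates the two invariants $\|v\|^2$ and $\mathcal E_\epsilon(v)/\epsilon$, and an angle that advances uniformly under $Z$. These coordinates are smooth uniformly in $\epsilon$. The angular rate is $\epsilon$ times a smooth function of the invariants.

The initial coordinates differ by $O(\delta)$, and $\zeta$ contributes only $O(\delta^2T)=o(\delta)$. The invariants thus remain within $O(\delta)$ of those of $\Psi_\epsilon$. The angles differ by $O(\delta+\epsilon\delta T)=O(\epsilon^{2p+1})$. Negative times are treated in the same way, and we arrive at the main result.

**Theorem 2.** *Fix $g>0$, an integer $p\ge1$, and a nonconstant periodic orbit $\mathbf n_0$ of Eq. (10) with period $T_0$. For all sufficiently small $\epsilon>0$ there is a smooth family of centered states $\Psi_\epsilon(t)$, with $\|\Psi_\epsilon\|^2=g$, that has the following properties.*

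*(i) It is periodic up to a phase, with period $T_\epsilon=T_0/\epsilon+O(1)$.*

*(ii) Up to a phase, it differs from $\psi_{\mathbf n_0(T_0t/T_\epsilon)}$ by $O(\epsilon)$ in every Sobolev norm, uniformly in $t$.*

*(iii) Let $\psi$ solve Eq. (2) with $\|\psi(0)-\Psi_\epsilon(0)\|_\Sigma\le\epsilon^{3p}$. If $\psi(0)$ is centered, or if $g$ is nonresonant, then*

$$
\inf_\vartheta\|\psi(t)-e^{i\vartheta}\Psi_\epsilon(t)\|_\Sigma\le\epsilon^{2p}\qquad\text{for }|t|\le\epsilon^{-p}. \tag{19}
$$

In particular, for every $g>0$ there are exact solutions that undergo a number of recurrences of order $\epsilon^{1-p}$. The recursion of Sec. IV A supplies the corrections to Eq. (10) and to the shape of the condensate at each order.

## V. Normal modes with imaginary frequencies

Let $A$ be diagonal and $\boldsymbol\Omega$ parallel to $z$. Consider centered functions that are even in $z$ and satisfy $\psi(x,-y,z)=\bar\psi(x,y,z)$. The stationary equation preserves this class. At $\epsilon=0$ and fixed $\mu$, its linearization is invertible there by Sec. II B, because the symmetry excludes the phase mode.

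The implicit function theorem, with Eq. (3) to fix the norm, gives an exact stationary state within $O(\epsilon)$ of $fe^{i\phi}$. By symmetry it vanishes on the $z$ axis.

The linearized flow about this state preserves perturbations that are centered and odd in $z$. At $\epsilon=0$, the zero eigenvalue in this class is semisimple, and its real eigenspace consists of the two tilts. For small $\epsilon$ this eigenspace continues to an invariant plane, at distance $O(\epsilon)$ from it.

The variations of $j_x$ and $j_y$ are coordinates on that plane. By the linearization of Eq. (9), they obey the linearization of Eq. (1), with errors $O(\epsilon^2)$ in the matrix elements. This $2\times2$ system is Hamiltonian and hence traceless. Its determinant gives the frequency.

**Theorem 3.** *For every $g>0$ and small $\epsilon$, the stationary vortex along $z$ has a pair of modes with*

$$
\omega^2=\left[Q(\omega_z^2-\omega_x^2)+\Omega_{\rm rot}\right]\left[Q(\omega_z^2-\omega_y^2)+\Omega_{\rm rot}\right]+O(\epsilon^3). \tag{20}
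$$

Since $Q>0$, the intermediate axis of a nonrotating, weakly triaxial trap is linearly unstable at every interaction strength. With rotation, the tilt frequency is imaginary when $\Omega_{\rm rot}$ lies between $Q(\omega_x^2-\omega_z^2)$ and $Q(\omega_y^2-\omega_z^2)$, up to higher-order shifts of these limits.

## VI. Limits of weak and strong interaction

For $g\to0$ the normalized vortex tends to $\chi_1$, which has $\langle x^2\rangle=1$ and $\langle z^2\rangle=1/2$. Hence $Q\to1/2$.

For large $g$ we evaluate Eq. (8) by matched asymptotic expansions. We do not prove a remainder bound for this evaluation, and Theorems 1–3 do not depend on it.

Write $\mu=R^2/2$ and $\xi=1/R$. Let $f_0$ be the vortex-free solution with the same $\mu$. It is spherically symmetric, so

$$
gQ=\int\left(z^2-\tfrac12\rho^2\right)(f_0^2-f^2)\,d^3r .
$$

In the bulk, $f_0^2\approx(R^2-r^2)/2$. Away from the core, Bernoulli's equation gives $f_0^2-f^2\approx1/(2\rho^2)$. In the core, $f\approx f_0\,\mathcal U(\rho\sqrt{R^2-z^2})$, where $\mathcal U$ is the vortex profile of a uniform gas. The surface layer has relative thickness $R^{-4/3}$ and does not contribute at the order retained.

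The profile has the known energy [19]

$$
\int_0^X\left[\mathcal U'^2+\mathcal U^2/s^2+\tfrac12(1-\mathcal U^2)^2\right]s\,ds\simeq\ln(1.464X).
$$

Multiplying its equation by $s\,\mathcal U$ and by $s^2\mathcal U'$ gives, for large $X$,

$$
\int_0^X\left(\mathcal U'^2+\mathcal U^2/s^2\right)s\,ds\simeq\int_0^X\mathcal U^2(1-\mathcal U^2)\,s\,ds,\qquad\int_0^\infty(1-\mathcal U^2)^2s\,ds=1 .
$$

It follows that $\int_0^X(1-\mathcal U^2)s\,ds\simeq\ln(1.464X)+\frac12$. Matching the core to the outer region at each height, we obtain

$$
gQ\simeq\pi\int_{-R}^R\left\{z^2\left[\ln\big(1.464(R^2-z^2)\big)+\tfrac12\right]-\tfrac14(R^2-z^2)\right\}dz .
$$

Now use $g\simeq4\pi R^5/15$ and $\int_{-1}^1s^2\ln(1-s^2)\,ds=\frac43\ln2-\frac{16}9$. In physical units, with $\xi^2=\hbar^2/2M\mu$, the result is

$$
Q\simeq\frac52\,\xi^2\left[\ln\frac{4\times1.464\,R}{\xi}-\frac83\right]=\frac52\,\xi^2\ln\frac{0.407R}{\xi}. \tag{21}
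$$

As a check, the vortex energy in an axisymmetric trap is proportional to $R_z\ln(0.671R_\perp/\xi)$ at fixed $\mu$ [20]. By the Hellmann-Feynman theorem, $Q$ follows from its variation with $\delta\ln R_\perp=-\frac12\delta\ln R_z$. This gives the same constant, $0.671e^{-1/2}=0.407$.

With only the leading logarithm, Eqs. (1) and (20) reproduce the Euler equations and the tilt frequency of Ref. [3]. That paper proposed adding $0.675$ to the logarithm. For the tilting motion, Eq. (21) gives $-0.90$ instead. At $\ln(R/\xi)=3.5$ the two factors are about $4.2$ and $2.6$. The uncertainty in the trap asymmetry in Ref. [1] prevents a precise test with those data.

## VII. Conclusions

The rigid-body motion of a vortex in a nearly spherical trap does not depend on a thin core or a large logarithm. It follows from the GP equation at every repulsive interaction strength, and the interaction enters the leading equation only through the positive number $Q(g)$. Prepared states repeat their motion for times of any prescribed power of $1/\epsilon$, because the quasiparticle number is an adiabatic invariant to all orders. Outside a discrete set of interaction strengths, the anomalous mode does not destroy these recurrences.

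The results have three limitations. The allowed anisotropy depends on $g$ and $p$, and we have not made it uniform in the TF limit. Strongly anisotropic traps and vortices far from the center still require a local equation such as that of Ref. [3]. Finally, we have not determined whether any resonant value of $g$ actually occurs.
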